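\documentclass[11pt]{amsart}
\usepackage[textwidth=400pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\renewcommand\O{\mathcal O}
\newcommand\fM{\mathfrak M}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cR{\mathcal R}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\st{\mathrm{st}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Quot{\operatorname{Quot}}
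\newcommand\GL{\mathrm{GL}}
\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}
\newcommand\id{\operatorname{id}}

\begin{document}

\title{The connectedness of graded and cyclic quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graded and cyclic quiver varieties are the pieces into which the tautological bundles divide a fixed locus of a Nakajima quiver variety. Nakajima proved that they are connected when the graph has no multiple edges and the quantum parameter is not a root of unity. We prove that they are always connected, for every quiver and every reductive group of symmetries. This follows from an irreducibility theorem for stable equivariant modules over preprojective algebras, which requires no coprimality assumption. The main step is a comparison of two degeneracy loci on a projective variety of framed modules. We also apply the method to Higgs bundles, and show that the moduli space of stable parabolic cyclic Higgs bundles is irreducible unless all summands have the same discrete invariants.
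\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nakajima's quiver varieties $\fM(\mathbf v,\mathbf w)$ are smooth symplectic varieties which include the Hilbert schemes of points on $\C^2$ and the moduli spaces of framed sheaves on $\PP^2$. They carry an action of $G_{\mathbf w}\times\C^*$, where $G_{\mathbf w}$ changes the framing and $\C^*$ scales the symplectic form. Let $G$ be the closed subgroup generated by a semisimple element $(s,\varepsilon)$. At a $G$-fixed point, the fibres of the tautological bundles are representations of $G$. Recording their isomorphism classes $\rho$ gives a decomposition into open and closed subsets
\begin{equation}\label{eqn:decomp}
\fM(\mathbf v,\mathbf w)^G=\bigsqcup_\rho \fM(\rho).
\end{equation}
The pieces $\fM(\rho)$ are called \emph{cyclic quiver varieties} when $\varepsilon$ is a root of unity, and \emph{graded quiver varieties} otherwise. Their topology computes the $q$-characters of the standard modules over quantum loop algebras, as well as their $t$-analogues \cite{Nak1,Nak2}.

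The variety $\fM(\mathbf v,\mathbf w)$ is connected by a theorem of Crawley-Boevey \cite{CB}. Nakajima \cite[Thm.~5.5.6]{Nak1} proved that $\fM(\rho)$ is connected, if non-empty, under two hypotheses: $\varepsilon$ is not a root of unity, and any two vertices are joined by at most one edge. For diagonal groups acting on the Hilbert scheme of points on $\C^2$, connectedness is due to Evain \cite{Eva} and Maclagan--Smith \cite{MS}. The latter result is special to surfaces, since multigraded Hilbert schemes in many variables can be disconnected \cite{San}. To our knowledge, the case of a general quiver has remained open. There is a parallel decomposition for moduli spaces of Higgs bundles, where the fixed points of roots of unity are the cyclic Higgs bundles \cite{GR}. This leads to two questions.
\begin{enumerate}
\item[(1)] Is \eqref{eqn:decomp} always the decomposition into connected components?
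\item[(2)] Are moduli spaces of stable cyclic Higgs bundles with fixed discrete invariants connected?
\end{enumerate}

We answer (1) affirmatively, for all quivers and all reductive groups of symmetries. We answer (2) affirmatively, also in the presence of parabolic structures, except when all summands of the cyclic Higgs bundle have the same invariants. We work over $\C$, and reductive groups need not be connected.

\subsection{Quiver varieties}\label{sec:introquiver}

Let $Q$ be a finite quiver with vertex set $I$. Loops and multiple arrows are allowed. Its double has a reverse arrow $a^*$ for every arrow $a$ of $Q$, and we put $a^{**}:=a$, $\epsilon(a):=1$, $\epsilon(a^*):=-1$. Let $R:=\C^I$, let $E$ be the $R$-bimodule spanned by the arrows of the double, and fix $\lambda\in R$. The deformed preprojective algebra is
\[
\Pi:=T_RE/(\omega-\lambda),\qquad \omega:=\sum_a\epsilon(a)\,a\otimes a^*,
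\]
where $T_RE$ is the path algebra of the double. Sums over $a$ always run over all arrows of the double.

Let $G$ be a reductive group acting algebraically on $T_RE$ by graded algebra automorphisms, such that
\begin{equation}\label{eqn:kappa}
g(\omega-\lambda)=\kappa(g)\,(\omega-\lambda)
\end{equation}
for some character $\kappa\colon G\to\C^*$. The group may permute the vertices. An \emph{equivariant module} over $R$ or $\Pi$ is a finite-dimensional module $V=\bigoplus_iV_i$ with an algebraic $G$-action satisfying $g(xv)=g(x)g(v)$. We fix a $G$-invariant $\theta\in\Z^I$ and write $\theta(V):=\sum_i\theta_i\dim V_i$. A nonzero $\Pi$-module $V$ with $\theta(V)=0$ is \emph{semistable}, resp.~\emph{stable}, if $\theta(U)\geq0$, resp.~$\theta(U)>0$, for all submodules $0\neq U\neq V$.

Suppose that $G$ fixes a vertex $\infty$, and choose a $G$-invariant dimension vector with entry $1$ at $\infty$. Denote by $\fM$ the moduli space of stable $\Pi$-modules with this dimension vector. Every $\fM(\mathbf v,\mathbf w)$ is of this form, with the framing encoded by the arrows at $\infty$ \cite{CB}, and the action of $G_{\mathbf w}\times\C^*$ satisfies \eqref{eqn:kappa}. The universal module $\cV$ on $\fM$, normalized by $\cV_\infty=\O$, is $G$-equivariant. Our first result settles Question (1).

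\begin{theorem}\label{thm:main}
Two points $x,y\in\fM^G$ lie in the same connected component of $\fM^G$ if and only if $\cV_x\cong\cV_y$ as equivariant $R$-modules. In particular, every non-empty graded or cyclic quiver variety is connected.
\end{theorem}

We do not assume that $\theta$ is generic. In fact, the theorem is a consequence of a statement which also applies to divisible dimension vectors. We call a nonzero equivariant $\Pi$-module $V$ with $\theta(V)=0$ \emph{$G$-stable} if $\theta(U)>0$ for all $G$-invariant submodules $0\neq U\neq V$. For an equivariant $R$-module $V$, we denote by
\[
\Rep^{\st}(V)\subset\Rep(V)\subset\Hom_R(E\otimes_RV,V)^G
\]
the scheme of equivariant $\Pi$-module structures on $V$ and its open subscheme of $G$-stable ones.

\begin{theorem}\label{thm:irred}
Let $V$ be an equivariant $R$-module satisfying one of the following:
\begin{enumerate}
\item[(i)] $V\otimes\kappa\not\cong V$;
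\item[(ii)] $\dim V_\infty=1$ for some $G$-fixed vertex $\infty$.
\end{enumerate}
Then $\Rep^{\st}(V)$ is either empty, or smooth and irreducible.
\end{theorem}

The conclusion can fail when neither condition holds (Example \ref{ex:A2}).

The proof compares top Chern classes of two Ext complexes. This idea goes back to Mukai \cite{Muk}; see also \cite[Thm.~4.1]{KLS} and the related formulae for the class of the diagonal in \cite{ES,KW,Mar}. It requires a compact base with a family of objects, whereas our moduli spaces are non-compact for two reasons: modules can escape to infinity, and they can become strictly semistable. For the first problem, we use a version of the graded tripled quiver introduced by McGerty--Nevins in their proof of Kirwan surjectivity \cite{MN}. For the second, we add an auxiliary framing as in the work of Engel--Reineke \cite{ER}. This compactifies a component of $\Rep^{\st}(V)$ itself, rather than its quotient. The compactification may be singular and may contain strictly semistable modules. Neither causes a difficulty, because we only test its points against stable modules, and we only need the \emph{positivity} of a degeneracy class.

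The closest earlier work is \cite{MN}. When $\theta$ is generic and $G$ lies in a torus, one can also approach Theorem \ref{thm:main} by localizing the equivariant form of Kirwan surjectivity, although we have not found this in the literature. Our proof does not use Kirwan surjectivity and needs neither assumption.

\subsection{Higgs bundles}

Let $C$ be a smooth connected projective curve of any genus. Let $G$ be a reductive group acting on $C$ through a finite quotient, and let $\kappa$ be a character of $G$. A \emph{$(G,\kappa)$-Higgs bundle} is a $G$-equivariant vector bundle $\mathcal E$ with an equivariant morphism
\[
\phi\colon\mathcal E\to\mathcal E\otimes K_C\otimes\kappa.
\]
It is \emph{$G$-stable} if every nonzero proper subbundle invariant under $G$ and $\phi$ has smaller slope than $\mathcal E$. The \emph{type} of $(\mathcal E,\phi)$ is the connected component $\tau$ of the stack of equivariant vector bundles which contains $\mathcal E$. We denote by $\cH^{\st}(\tau)$ the moduli stack of $G$-stable $(G,\kappa)$-Higgs bundles of type $\tau$.

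\begin{theorem}\label{thm:Higgs}
If $\tau\otimes\kappa\neq\tau$, then $\cH^{\st}(\tau)$ is either empty, or smooth and irreducible.
\end{theorem}

Now let $Y$ be a smooth connected projective curve with a reduced, possibly empty, divisor $\Delta$. A \emph{parabolic cyclic Higgs bundle} of order $m\geq2$ consists of parabolic bundles $\mathcal E_i$ on $(Y,\Delta)$ and strongly parabolic morphisms
\[
\phi_i\colon\mathcal E_i\to\mathcal E_{i+1}\otimes K_Y(\Delta),\qquad i\in\Z/m.
\]
It is stable if every nonzero proper $\phi$-invariant graded subbundle of $\bigoplus_i\mathcal E_i$ has smaller parabolic slope. Taking $i\in\Z$, with finitely many $\mathcal E_i$ nonzero, defines \emph{parabolic chains}.

\begin{corollary}\label{cor:cyclic}
Fix the rank, the degree and the rational parabolic weights, with multiplicities, of each $\mathcal E_i$. Suppose that these data are not the same for all $i$. Then the moduli space of stable parabolic cyclic Higgs bundles is empty or irreducible. The same holds for stable parabolic chains, where the hypothesis is automatic.
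\end{corollary}

The case $m=2$ is that of $\mathrm U(p,q)$-Higgs bundles. Without parabolic structure, irreducibility for chains and connectedness for $\mathrm U(p,q)$-Higgs bundles were established by Bradlow--Garc\'ia-Prada--Gothen--Heinloth \cite{BGGH}. Garc\'ia-Prada--Logares--Mu\~noz \cite{GLM} counted the components for parabolic $\mathrm U(p,q)$-Higgs bundles under genericity conditions on the parabolic structure. Corollary \ref{cor:cyclic} holds for every order and every genus, with arbitrary flags and non-generic weights. We make no claim when all $\mathcal E_i$ have the same invariants, nor about components consisting entirely of strictly semistable objects.

\section{Quiver varieties}

\subsection{Degeneracy loci}

In this section, we prove the numerical statement on which both applications rest. For a complex $C^\bullet$ of vector bundles, we write $C^\bullet|_x$ for its fibre at a closed point $x$.

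\begin{proposition}\label{prop:degen}
Let $B$ be an irreducible projective variety. Let $C_1^\bullet$ and $C_2^\bullet$ be complexes of vector bundles on $B$ in degrees $0,1,2$, with the same Chern character in $H^*(B,\Q)$. Write $1-d$ for their rank. Suppose that
\[
H^2(C_1^\bullet|_x)=H^2(C_2^\bullet|_x)=H^0(C_2^\bullet|_x)=0\quad\textrm{for all }x\in B.
\]
Then the locus $D:=\{x\in B\mid H^0(C_1^\bullet|_x)\neq0\}$ is either empty or satisfies $\dim D>\dim B-d$.
\end{proposition}

\begin{proof}
The maps $C_j^1\to C_j^2$ are surjective, so their kernels $K_j$ are vector bundles. The map $C_2^0\to K_2$ is injective on every fibre, so its cokernel is a vector bundle of rank $d-1$. Hence $d\geq1$ and
\begin{equation}\label{eqn:cd}
c_d(K_1-C_1^0)=c_d(K_2/C_2^0)=0\in H^{2d}(B,\Q).
\end{equation}
On the other hand, $D$ is the locus where $C_1^0\to K_1$ fails to be injective, and $\rk K_1-\rk C_1^0=d-1$. We apply the Thom--Porteous formula in the form \cite[Thm.~14.4(a),(b)]{Ful}, which does not require $B$ to be smooth. It states that every component of $D$ has dimension at least $\dim B-d$, and that if $\dim D=\dim B-d$, then $c_d(K_1-C_1^0)\cap[B]$ is represented by a positive cycle with support $D$. A nonzero positive cycle has positive degree with respect to an ample class, which contradicts \eqref{eqn:cd}.
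\end{proof}

We also need that equivariant vector spaces do not deform. We use the notation of Section \ref{sec:introquiver}.

\begin{lemma}\label{lem:triv}
Let $Y$ be a variety with trivial $G$-action, let $\mathcal W$ be a vector bundle of equivariant $R$-modules on $Y$, and let $V$ be an equivariant $R$-module. Any equivariant isomorphism $V\cong\mathcal W_y$ extends to an equivariant isomorphism $V\otimes\O\cong\mathcal W$ on a Zariski neighbourhood of $y$. In particular, the isomorphism class of $\mathcal W_y$ is locally constant.
\end{lemma}

\begin{proof}
Since $G$ is reductive, $\mathcal{H}om_R(V\otimes\O,\mathcal W)^G$ is a direct summand of a vector bundle, with fibre $\Hom_R(V,\mathcal W_y)^G$ at $y$. Extend the given isomorphism to a local section. This section is invertible near $y$.
\end{proof}

\subsection{The tripled algebra}

In this section, we homogenize the preprojective relation, following McGerty--Nevins \cite{MN}. For the rest of Section 2, except in the examples, we fix an equivariant $R$-module $V$ as in Theorem \ref{thm:irred} with $\Rep^{\st}(V)\neq\varnothing$. We write $V_b$ for the $\Pi$-module defined by $b\in\Rep(V)$, and $b_a$ for the action of an arrow $a$.

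\begin{definition}
A \emph{$\Lambda$-module} $X$ consists of finite-dimensional $R$-modules $X_0,X_1,X_2$ and $R$-linear maps
\[
s_j\colon X_j\to X_{j+1},\qquad E\otimes_RX_j\to X_{j+1},\quad a\otimes v\mapsto a_jv\qquad(j=0,1),
\]
subject to the relations
\begin{equation}\label{eqn:rel}
a_1s_0=s_1a_0\quad\textrm{for all }a,\qquad\sum_a\epsilon(a)\,a_1a_0^*=\lambda s_1s_0.
\end{equation}
\end{definition}

Thus $\Lambda$ is given by a quiver with relations on the vertex set $I\times\{0,1,2\}$, and this quiver has no oriented cycles. By \eqref{eqn:kappa}, the group $G$ acts on $\Lambda$ fixing $s_0$ and $s_1$. A $\Pi$-module $U$ defines a $\Lambda$-module $\widetilde U:=(U,U,U)$ with $s_0=s_1=\id$.

Choose an integer $N$ such that $N>|\theta(U)|$ for all $R$-submodules $U\subset V$, and put
\[
\widetilde\theta(X):=N(\dim X_2-\dim X_0)+\theta(X_1).
\]
Semistability and $G$-stability of $\Lambda$-modules are defined as before, using $\widetilde\theta$.

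\begin{lemma}\label{lem:stab}
Let $b\in\Rep^{\st}(V)$.
\begin{enumerate}
\item[(1)] The $\Lambda$-module $\widetilde V_b$ is semistable and $G$-stable.
\item[(2)] Let $X$ be a semistable equivariant $\Lambda$-module with $\dim X=3\dim V$. Then every nonzero equivariant homomorphism $\widetilde V_b\to X$ or $X\to\widetilde V_b\otimes\kappa$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The Harder--Narasimhan filtration of $V_b$ is $G$-invariant, so $V_b$ is semistable. A submodule of $\widetilde V_b$ has the form $U_0\subset U_1\subset U_2$. If $U_0\neq U_2$, then $\widetilde\theta$ is positive on it by the choice of $N$. Otherwise it equals $\widetilde U$ for a submodule $U\subset V_b$, and $\widetilde\theta(\widetilde U)=\theta(U)$. This proves (1).

The kernel $K$ of a nonzero equivariant map $\widetilde V_b\to X$ is a proper invariant submodule. It satisfies $\widetilde\theta(K)\leq0$, because $X$ is semistable. Hence $K=0$. Similarly, the image of a nonzero equivariant map $X\to\widetilde V_b\otimes\kappa$ is a nonzero invariant submodule with $\widetilde\theta\leq0$, so the map is surjective. In both cases, source and target have the same dimension.
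\end{proof}

\subsection{A three-term complex}

In this section, we construct the complexes to which Proposition \ref{prop:degen} will be applied. For $b\in\Rep(V)$ and an equivariant $\Lambda$-module $X$, consider
\begin{equation}\label{eqn:complex}
\Hom_R(V,X_0)\xrightarrow{\ d^0\ }\Hom_R(E\otimes_RV,X_1)\xrightarrow{\ d^1\ }\Hom_R(V\otimes\kappa,X_2).
\end{equation}
Writing $\psi_a:=\psi(a\otimes-)$, the maps are
\[
(d^0f)_a:=a_0f-s_0fb_a,\qquad d^1\psi:=\sum_a\epsilon(a)\big(a_1\psi_{a^*}+s_1\psi_ab_{a^*}\big).
\]
Both are equivariant, where we identify $V\otimes\kappa$ with $\C\omega\otimes V$. By \eqref{eqn:rel},
\[
d^1d^0f=\sum_a\epsilon(a)\big(a_1a_0^*f-s_1s_0fb_ab_{a^*}\big)=\lambda s_1s_0f-s_1s_0f\lambda=0.
\]
Note that the \emph{terms} of \eqref{eqn:complex} do not depend on $b$.

\begin{lemma}\label{lem:cohom}
There are equivariant isomorphisms
\[
\ker d^0\cong\Hom_\Lambda(\widetilde V_b,X),\qquad(\operatorname{coker}d^1)^*\cong\Hom_\Lambda(X,\widetilde V_b\otimes\kappa).
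\]
\end{lemma}

\begin{proof}
A homomorphism $\widetilde V_b\to X$ commutes with $s_0,s_1$, so it has the form $(f,s_0f,s_1s_0f)$. It commutes with the $a_0$ precisely when $d^0f=0$. In that case it also commutes with the $a_1$, since $a_1s_0f=s_1a_0f=s_1s_0fb_a$.

The trace pairing identifies the dual of the last term of \eqref{eqn:complex} with the space of $R$-linear maps $h\colon X_2\to V\otimes\kappa$. Using $\epsilon(a^*)=-\epsilon(a)$, we find
\[
\tr(h\circ d^1\psi)=\sum_a\epsilon(a)\tr\big((ha_1-b_ahs_1)\psi_{a^*}\big).
\]
Thus $h$ annihilates the image of $d^1$ if and only if $ha_1=b_ahs_1$ for all $a$. In that case $hs_1a_0=ha_1s_0=b_ahs_1s_0$, so $(hs_1s_0,hs_1,h)$ is a homomorphism $X\to\widetilde V_b\otimes\kappa$. Every homomorphism is of this form.
\end{proof}

\begin{definition}\label{def:C}
If condition (i) of Theorem \ref{thm:irred} holds, we define $C^\bullet(b,X)$ to be the $G$-invariant part of \eqref{eqn:complex}. Otherwise (ii) holds and $V_\infty\otimes\kappa\cong V_\infty$, so $\kappa$ is trivial. In this case, we first divide the last term of \eqref{eqn:complex} by its summand $\Hom(V_\infty,(X_2)_\infty)$, and define $C^\bullet(b,X)$ to be the $G$-invariant part of the resulting complex.
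\end{definition}

\begin{proposition}\label{prop:vanish}
Let $b\in\Rep^{\st}(V)$. Let $X$ be a semistable equivariant $\Lambda$-module such that $X_j\cong V$ as equivariant $R$-modules for $j=0,1,2$. Then $H^2(C^\bullet(b,X))=0$. Moreover, $H^0(C^\bullet(b,X))\neq0$ if and only if $X\cong\widetilde V_b$ equivariantly.
\end{proposition}

\begin{proof}
Taking invariants is exact. The statement about $H^0$ therefore follows from Lemmas \ref{lem:cohom} and \ref{lem:stab}(2). By the same lemmas, a nonzero element of the dual of $H^2$ gives an equivariant isomorphism $X\to\widetilde V_b\otimes\kappa$. This is impossible under condition (i). In the remaining case, the component $h\colon X_2\to V$ of this isomorphism vanishes at the vertex $\infty$ by Definition \ref{def:C}, which is also impossible.
\end{proof}

We set $c_j:=\dim C^j(b,\widetilde V_b)$. These numbers depend only on $V$, and $c_0=\dim\End_R(V)^G$.

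\begin{corollary}\label{cor:smooth}
The scheme $\Rep^{\st}(V)$ is smooth of pure dimension $c_1-c_2$.
\end{corollary}

\begin{proof}
The scheme $\Rep(V)$ is the zero locus of
\[
\mu\colon\Hom_R(E\otimes_RV,V)^G\to\Hom_R(V\otimes\kappa,V)^G,\qquad\mu(b):=\sum_a\epsilon(a)\,b_ab_{a^*}-\lambda.
\]
The function $\tr\mu=-\tr_V(\lambda)$ is constant, and it is zero because $\Rep(V)\neq\varnothing$. So, in the second case of Definition \ref{def:C}, the equation at the vertex $\infty$ follows from the others and may be omitted. In both cases we obtain $c_2$ equations in $c_1$ variables. Their differential at $b$ is the map $C^1(b,\widetilde V_b)\to C^2(b,\widetilde V_b)$, which is surjective for $b\in\Rep^{\st}(V)$ by Proposition \ref{prop:vanish}.
\end{proof}

\subsection{Framed modules}

In this section, we construct a projective scheme which carries a family of semistable $\Lambda$-modules. It is a version with relations of the smooth models of \cite{ER}.

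\begin{definition}
A \emph{framed module} is a pair $(X,\varphi)$, where $X$ is a semistable $\Lambda$-module with the dimension vector of $(V,V,V)$ and $\varphi\colon V\to X_0$ is $R$-linear. We require that $\widetilde\theta(X')>0$ for every submodule $X'\neq X$ containing the image of $\varphi$.
\end{definition}

\begin{proposition}\label{prop:framed}
Framed modules have a fine projective moduli scheme $P$. The group $G$ acts on $P$, and the universal framed module $(\cX,\varphi)$ is equivariant.
\end{proposition}

\begin{proof}
Add a vertex $o$ to the quiver of $\Lambda$, with $\dim V_i$ arrows from $o$ to $(i,0)$. Pairs $(X,\varphi)$ are representations of the new quiver which have dimension $1$ at $o$ and satisfy \eqref{eqn:rel}. Put $n:=3\dim V$. For a subrepresentation $(X',e)$, where $e\in\{0,1\}$ is its dimension at $o$, define
\[
\Theta(X',e):=(n+1)\,\widetilde\theta(X')+\dim X'-ne.
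\]
Then $\Theta(X,1)=0$. If $e=0$ and $X'\neq0$, then $\Theta$ is positive when $\widetilde\theta(X')\geq0$ and negative otherwise. If $e=1$ and $X'\neq X$, then $\Theta$ is positive when $\widetilde\theta(X')>0$ and negative otherwise. Hence the $\Theta$-semistable representations are all $\Theta$-stable, and they are exactly the framed modules. The quiver has no oriented cycles and the dimension vector is indivisible, so King's moduli space is projective and fine \cite[Prop.~4.3, 5.3]{Kin}.

We normalize the universal family to be trivial at $o$. The group $G$ acts on the moduli functor through its actions on $\Lambda$ and $V$. By $\Theta$-stability, the identity is the only automorphism of $X$ preserving $\varphi$. Therefore the action on $P$ lifts uniquely to $(\cX,\varphi)$.
\end{proof}

At a point $x\in P^G$, the fibre $\cX_x$ is an equivariant $\Lambda$-module and $\varphi_x$ is equivariant. The module $\widetilde V_b$ is generated by its part of degree $0$. So Lemma \ref{lem:stab}(1) gives a morphism
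\[
\iota\colon\Rep^{\st}(V)\to P^G,\qquad b\mapsto(\widetilde V_b,\id).
\]
It is injective, and $\cX_{\iota(b)}\cong\widetilde V_b$ equivariantly.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:irred}}

\begin{proof}[Proof of Theorem \ref{thm:irred}]
Smoothness is Corollary \ref{cor:smooth}. Let $Z$ be an irreducible component of $\Rep^{\st}(V)$, choose $b_1\in Z$, and suppose that there exists $b_2\in\Rep^{\st}(V)\setminus Z$. Let $B\subset P^G$ be the closure of $\iota(Z)$ with its reduced structure. It is an irreducible projective variety of dimension $c_1-c_2$. By Lemma \ref{lem:triv}, all three components of $\cX_x$ are isomorphic to $V$ for every $x\in B$. Thus Proposition \ref{prop:vanish} applies at all points of $B$.

Consider the complexes of vector bundles
\[
C_1^\bullet:=C^\bullet(b_1,\cX|_B),\qquad C_2^\bullet:=C^\bullet(b_2,\cX|_B).
\]
They have the same terms, and $H^2$ vanishes on all their fibres. Their rank is $1-d$, where $d:=1-c_0+c_1-c_2$. The locus where $H^0(C_j^\bullet|_x)\neq0$ is
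\[
D_j:=\{x\in B\mid\cX_x\cong\widetilde V_{b_j}\textrm{ equivariantly}\}.
\]

We claim that $D_2=\varnothing$. Suppose that $x\in D_2$. Then $s_0$ and $s_1$ are invertible on a neighbourhood $B^\circ$ of $x$ in $B$. After shrinking $B^\circ$, Lemma \ref{lem:triv} gives an equivariant trivialization of the degree $0$ part of $\cX$ which extends the given isomorphism at $x$. This defines a morphism
\[
\beta\colon B^\circ\to\Rep(V)\quad\textrm{with}\quad\beta(x)=b_2,\qquad\cX_y\cong\widetilde V_{\beta(y)}\textrm{ for all }y\in B^\circ.
\]
The group $H$ of equivariant $R$-linear automorphisms of $V$ is open in $\End_R(V)^G$. It is therefore connected, and it preserves $Z$. If $y=\iota(b)$ with $b\in Z$, then $\beta(y)\in H\cdot b\subset Z$. Such points $y$ are dense in $B^\circ$, so $b_2$ lies in the closure of $Z$. As $Z$ is closed in $\Rep^{\st}(V)$, this contradicts the choice of $b_2$ and proves the claim.

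Next, $D_1$ contains $\iota(b_1)$. Every point of $D_1$ has the form $(\widetilde V_{b_1},\varphi)$ with $0\neq\varphi\in\End_R(V)^G$, and scaling $\varphi$ does not change the point. Thus $D_1$ lies in the image of an open subset of $\PP^{c_0-1}$, and
\[
\dim D_1\leq c_0-1=\dim B-d.
\]
This contradicts Proposition \ref{prop:degen}. Hence $Z=\Rep^{\st}(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:triv}, the equivariant $R$-module $\cV_x$ is constant on each connected component of $\fM^G$. Conversely, fix $x\in\fM^G$, put $V:=\cV_x$, and let $\fM(V)\subset\fM^G$ be the set of points $y$ with $\cV_y\cong V$. Let $\Omega\subset\Rep^{\st}(V)$ be the open subset of those $b$ for which $V_b$ is stable as a $\Pi$-module.

A stable equivariant module is $G$-stable, so $\fM(V)$ is contained in the image of the classifying morphism $\Omega\to\fM$. A stable module has at most one equivariant structure which is trivial at $\infty$, so the image equals $\fM(V)$. By Theorem \ref{thm:irred}(ii), $\Omega$ is irreducible. Hence so is $\fM(V)$.
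\end{proof}

\subsection{Examples}

In this section, we record two special cases of Theorem \ref{thm:main}, and show that Theorem \ref{thm:irred} needs a hypothesis.

\begin{example}
Let $M(r,n)$ be the moduli space of rank $r$ framed torsion free sheaves $\mathcal F$ on $\PP^2$ with $c_2(\mathcal F)=n$. It is the quiver variety of the quiver with one vertex and one loop, and its tautological bundle has fibres $H^1(\mathcal F(-\ell_\infty))$, where $\ell_\infty$ is the framing line. For any reductive subgroup $G\subset\GL_2\times\GL_r$, two points of $M(r,n)^G$ lie in the same component if and only if these fibres are isomorphic representations of $G$. For $r=1$ and $G$ diagonal, this recovers the result of \cite{Eva,MS} for ideals of finite colength.
\end{example}

\begin{example}
For $\theta=0$ and $\lambda=0$, the space $\fM$ parametrizes simple modules. It is the regular part $\fM_0^{\mathrm{reg}}(\mathbf v,\mathbf w)$ of the affine quiver variety. Therefore the non-empty strata $\fM_0^{\mathrm{reg}}(\rho)$ of \cite{Nak1} are irreducible for every quiver and every $\varepsilon$. In particular, their intersection cohomology complexes with constant coefficients are simple.
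\end{example}

\begin{example}\label{ex:A2}
Let $Q$ have a single arrow $a\colon1\to2$, and take $\lambda=(-1,1)$ and $\theta=0$. Let $G=\Z/2$ exchange the two vertices and the two arrows $a,a^*$. Then $\kappa$ is the sign character. Let $V=\C v_1\oplus\C v_2$, where $v_i$ lies at the vertex $i$ and $G$ exchanges $v_1,v_2$. An equivariant module structure is given by $av_1=tv_2$ and $a^*v_2=tv_1$ with $t^2=1$. Both solutions are simple, so $\Rep^{\st}(V)$ consists of two points. Here $V\otimes\kappa\cong V$ and there is no fixed vertex.
\end{example}

\section{Higgs bundles}

\subsection{Spectral sheaves}

In this section, we describe $\cH^{\st}(\tau)$ in terms of sheaves on a ruled surface, which takes over the role of the tripled algebra. This compactification was used by Simpson \cite{Sim} and Markman \cite{Mar}. We assume throughout that $\tau\otimes\kappa\neq\tau$ and $\cH^{\st}(\tau)\neq\varnothing$.

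Let $L:=K_C\otimes\kappa$, let $U$ be its total space, and let $\pi\colon S\to C$ be the projective completion of $U$, with divisor at infinity $\Sigma$. The group $G$ acts on $S$, and
\begin{equation}\label{eqn:KU}
K_S|_U\cong\pi^*(K_C\otimes L^{-1})|_U\cong\O_U\otimes\kappa^{-1}.
\end{equation}
We fix the equivariant polarization $\O_S(1):=\O_S(\Sigma)\otimes\pi^*A$, where $A$ is the line bundle of an invariant divisor of large degree on $C$.

The functor $\pi_*$ identifies equivariant pure 1-dimensional sheaves $F$ on $S$ supported in $U$ with $(G,\kappa)$-Higgs bundles $(\mathcal E,\phi)$. It matches Gieseker stability with slope stability \cite[Sect.~6]{Sim}, and we transfer the terms \emph{$G$-stable} and \emph{type} to $F$. The sheaf $F$ has the equivariant resolution
\begin{equation}\label{eqn:res}
0\to\pi^*(\mathcal E\otimes L^{-1})(-\Sigma)\xrightarrow{\ y-t\phi\ }\pi^*\mathcal E\to F\to0,
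\end{equation}
where $t$ is the canonical section of $\O_S(\Sigma)$ and $y$ is the tautological section of $\pi^*L(\Sigma)$. We denote by $p$ the Hilbert polynomial of the sheaves of type $\tau$.

\begin{lemma}\label{lem:HiggsExt}
Let $F$ be $G$-stable of type $\tau$, and let $X$ be a semistable equivariant sheaf on $S$ with Hilbert polynomial $p$. Then $F$ is semistable, and
\[
\Hom(F,X)^G\neq0\iff X\cong F,\qquad\Ext^2(F,X)^G\neq0\iff X\cong F\otimes\kappa^{-1},
\]
where the isomorphisms are equivariant. In particular, $\Ext^2(F,F)^G=0$.
\end{lemma}

\begin{proof}
The Harder--Narasimhan filtration of $F$ is invariant, hence trivial. By Serre duality and \eqref{eqn:KU}, the space $\Ext^2(F,X)^G$ is dual to $\Hom(X,F\otimes\kappa^{-1})^G$. As in Lemma \ref{lem:stab}, a nonzero equivariant map $F\to X$ is injective, and a nonzero equivariant map $X\to F\otimes\kappa^{-1}$ is surjective. Both are isomorphisms, because the Hilbert polynomials agree. The last statement follows from $\tau\otimes\kappa\neq\tau$.
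\end{proof}

Choose $n$ such that all semistable sheaves with Hilbert polynomial $p$ are $n$-regular. For $F$ as in the lemma, the representation $H^0(F(n))$ is the equivariant Euler characteristic of $\mathcal E\otimes A^n$. So it depends only on $\tau$, and we denote it by $W$. We set
\[
\cD:=W\otimes\O_S(-n),\qquad c_0:=\dim\End(W)^G,
\]
and write $\chi_G(F,X):=\sum_i(-1)^i\dim\Ext^i(F,X)^G$.

Let $\cR\subset\Quot_S(\cD,p)^G$ be the open subscheme of quotients $\cD\to F$ such that $F$ is supported in $U$ and $G$-stable of type $\tau$, and $W\to H^0(F(n))$ is an isomorphism. Then $\cH^{\st}(\tau)=[\cR/H]$, where $H$ is the connected group of equivariant automorphisms of $W$.

\begin{lemma}\label{lem:Rsmooth}
The scheme $\cR$ is smooth. Its dimension at $[\cD\to F]$ is $c_0-\chi_G(F,F)$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $\cD\to F$. The Quot scheme has tangent space $\Hom(K,F)$ and obstruction space $\Ext^1(K,F)$ \cite[Sect.~2.2]{HL}. As $G$ is reductive, the invariant parts of these spaces are tangent and obstruction spaces for the fixed locus. By regularity, $\Ext^i(\cD,F)=0$ for $i>0$. Hence $\Ext^1(K,F)^G\cong\Ext^2(F,F)^G=0$, and there is an exact sequence
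\[
0\to\Hom(F,F)^G\to\End(W)^G\to\Hom(K,F)^G\to\Ext^1(F,F)^G\to0.\qedhere
\]
\end{proof}

\subsection{Stable pairs}

In this section, we give the analogue of Proposition \ref{prop:framed}. Write $p(z)=rz+c$ and let $\delta>0$ be rational. Consider pairs $(X,\varphi)$, where $X$ is a pure sheaf on $S$ with Hilbert polynomial $p$ and $\varphi\colon\cD\to X$ is nonzero. Such a pair is \emph{$\delta$-semistable} if every saturated subsheaf $0\neq X'\neq X$, with Hilbert polynomial $r'z+c'$, satisfies
\begin{equation}\label{eqn:delta}
\frac{c'+e\delta}{r'}\leq\frac{c+\delta}{r}.
\end{equation}
Here $e=1$ if $X'$ contains the image of $\varphi$, and $e=0$ otherwise. The pair is \emph{$\delta$-stable} if the inequality is always strict.

\begin{theorem}[Wandel \cite{Wan}]\label{thm:Wandel}
The $\delta$-semistable pairs have a projective coarse moduli scheme. It contains a fine moduli scheme of $\delta$-stable pairs as an open subscheme.
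\end{theorem}

We take $\delta<1/r$. Then \eqref{eqn:delta} reads $rc'-r'c\leq\delta(r'-er)$. The left hand side is an integer. The right hand side lies in $(0,1)$ if $e=0$, and in $(-1,0)$ if $e=1$. So equality never occurs, and $(X,\varphi)$ is $\delta$-stable if and only if $X$ is semistable and no proper subsheaf of the same slope contains the image of $\varphi$.

We therefore obtain a fine projective moduli scheme $P$ with universal pair $(\cX,\varphi)$. Stable pairs have no nontrivial automorphisms, so $G$ acts on $P$ and the universal pair is equivariant. Viewing a quotient as a pair defines an injective morphism $\iota\colon\cR\to P^G$.

\subsection{Proof of Theorem \ref{thm:Higgs}}

By Lemma \ref{lem:Rsmooth}, it remains to show that $\cR$ is irreducible. Let $Z$ be an irreducible component, choose $[\cD\to F_1]\in Z$, and suppose that there exists $[\cD\to F_2]\in\cR\setminus Z$. Let $B\subset P^G$ be the closure of $\iota(Z)$ with its reduced structure, and put $d:=1-\chi_G(F_1,F_1)$. Then
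\[
\dim B=c_0-1+d.
\]
Let $q\colon S\times B\to B$ be the projection. For an equivariant coherent sheaf $F$ on $S$, we define
\[
C^\bullet(F):=\big(Rq_*R\mathcal{H}om(F\boxtimes\O_B,\cX)\big)^G.
\]
This is a perfect complex whose derived fibre at $x$ has cohomology $\Ext^i(F,\cX_x)^G$. As $B$ is projective, it is represented by a complex of vector bundles in degrees $0,1,2$. We verify the hypotheses of Proposition \ref{prop:degen} for $C_j^\bullet:=C^\bullet(F_j)$.

First, let $\mathcal E_j:=\pi_*F_j$. By \eqref{eqn:res}, we have
\[
[C_j^\bullet]=[C^\bullet(\pi^*\mathcal E_j)]-[C^\bullet(\pi^*(\mathcal E_j\otimes L^{-1})(-\Sigma))]\in K^0(B).
\]
The right hand side does not involve the Higgs field. Its Chern character in $H^*(B,\Q)$ is constant when $\mathcal E_j$ varies in a connected family of equivariant bundles. Since $\mathcal E_1$ and $\mathcal E_2$ have the same type, the Chern characters of $C_1^\bullet$ and $C_2^\bullet$ agree.

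Second, the points $x\in B$ for which $\cX_x$ is supported in $U$ form an open subset. It contains $\iota(Z)$ and is connected, because $B$ is irreducible. Over this subset, $\pi_*\cX$ is a family of equivariant vector bundles, so all its members have type $\tau$. Hence no $\cX_x$ is isomorphic to $F_j\otimes\kappa^{-1}$. By Lemma \ref{lem:HiggsExt}, $H^2$ vanishes on all fibres of both complexes. Moreover, the locus where $H^0(C_j^\bullet|_x)\neq0$ is
\[
D_j:=\{x\in B\mid\cX_x\cong F_j\textrm{ equivariantly}\}.
\]

Third, we show that $D_2=\varnothing$. Suppose that $x\in D_2$. By regularity, $q_*\cX(n)$ is a vector bundle whose formation commutes with base change. By Lemma \ref{lem:triv} with $R=\C$, the given isomorphism $W\cong H^0(F_2(n))$ extends to an equivariant trivialization of this bundle near $x$. We obtain a morphism from a neighbourhood of $x$ to $\cR$. It sends $x$ to $[\cD\to F_2]$, and it sends a dense subset into $H\cdot Z=Z$. This contradicts $[\cD\to F_2]\notin Z$.

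Finally, $D_1$ is non-empty. Its points are pairs $(F_1,\varphi)$, where $\varphi$ is a nonzero element of $\Hom(\cD,F_1)^G\cong\End(W)^G$, and scaling $\varphi$ does not change the point. Thus $\dim D_1\leq c_0-1=\dim B-d$, which contradicts Proposition \ref{prop:degen}. \qed

\subsection{Cyclic Higgs bundles}

In this section, we deduce Corollary \ref{cor:cyclic} from the dictionary between parabolic and equivariant bundles.

\begin{proof}[Proof of Corollary \ref{cor:cyclic}]
Let $N$ be a common denominator of the weights. Choose a connected cyclic cover $C\to Y$ of degree $N$ which is totally ramified over $\Delta$ and possibly over further points. Denote its Galois group by $\Gamma$. Parabolic bundles on $(Y,\Delta)$ with weights in $\frac1N\Z$ are equivalent to $\Gamma$-equivariant bundles on $C$ with trivial isotropy representations over the further points \cite{Bis}. This equivalence multiplies parabolic degrees by $N$, and strongly parabolic Higgs fields correspond to equivariant Higgs fields with values in $K_C$; see also \cite{BMW}.

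Take $G:=\Gamma\times\mu_m$ for cyclic Higgs bundles and $G:=\Gamma\times\C^*$ for chains. The second factor acts trivially on $C$, and $\kappa$ is its standard character. A $G$-equivariant bundle decomposes as $\bigoplus_i\mathcal E_i\otimes\kappa^{-i}$ with $\mathcal E_i$ $\Gamma$-equivariant. A $(G,\kappa)$-Higgs field is then a collection of $\Gamma$-equivariant maps $\mathcal E_i\to\mathcal E_{i+1}\otimes K_C$, and $G$-stability is the stability defined in the introduction.

The stack of parabolic bundles with fixed rank, degree and weights is connected, being a bundle of products of flag varieties over the stack of vector bundles with fixed rank and degree. So the data in the corollary determine a single type $\tau$. Tensoring with $\kappa$ shifts the index $i$ by one. Hence $\tau\otimes\kappa\neq\tau$ unless the data are independent of $i$, which cannot happen for a nonzero chain. The result now follows from Theorem \ref{thm:Higgs}.
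\end{proof}

\end{document}
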